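\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ep}{\hfill$\Box$}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Compounding errors of general Markov policies\\ in imitation learning with continuous actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
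We study the imitation of a deterministic expert from demonstrations, in a control system that is exponentially stable in both open and closed loop. Simchowitz, Pfrommer and Jadbabaie proved that smooth policies can be forced to amplify their regression error exponentially in the horizon $H$. They also showed how non-smooth or randomized Markov policies escape their example. We prove that there is no such escape in general. On a family of smooth time-invariant systems of dimension $O(H^2)$, every Markov policy, however irregular, randomized or time-dependent, amplifies the error by $e^{\Omega(H)}$. For time-dependent Lipschitz systems, dimension three is enough. The first bound extends to policies that execute their actions in open-loop chunks, and shows that a chunk length of order $\log C/\log(1/\rho)$ is necessary, where $(C,\rho)$ are the stability constants. This length is also sufficient on our family. Finally, the dimension must grow in the first result: for smooth time-invariant experts in fixed dimension, we turn any uniformly accurate regression into a Markov policy whose error does not depend on $H$.
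\end{abstract}

\vspace{3mm}
\noindent{\bf Key words:} Imitation learning, compounding error, Markov policies, action chunking, incremental stability, minimax lower bounds.

\vspace{3mm}
\noindent{\bf MSC Classification:} 68T05, 93C55, 93D25, 62C20.

\section{Introduction}

We consider the problem of learning to steer a control system
\begin{equation}\label{eq:sys}
x_{t+1}=f_t(x_t,u_t),\qquad t\geq 1,\qquad x_1\sim\nu,
\end{equation}
with states in $\R^d$ and actions in $\R^m$, over a horizon $H$. The data are $n$ trajectories of an expert who plays $u_t=\pi^*_t(x_t)$. The learner knows neither $f$ nor $\pi^*$, and cannot run experiments. Regression gives a policy that is accurate, say to within $\eps$, at the states visited by the expert. When this policy is run, its errors lead to states where it was never trained, and the deviation from the expert may become much larger than $\eps$.

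This compounding of errors has been studied from several directions:
\begin{itemize}
\item For discrete actions, the loss is at most polynomial in $H$ \cite{RB10}, and can be removed in some settings by using the logarithmic loss \cite{FBM24}. For continuous actions, guarantees were obtained by giving the learner more information, such as answers to queries \cite{RGB11} or derivatives of the expert \cite{PZTM22}.
\item Simchowitz, Pfrommer and Jadbabaie \cite{SPJ25} showed that, with demonstrations alone, the loss can be exponential in $H$. If the open loop may be unstable, this holds for all policies. If it is stable, their bound covers smooth Markov policies with state-independent noise, and a weaker bound covers some smooth randomized ones. They point out that non-smoothness, state-dependent randomness and memory can each circumvent their stable example. They present this as informal evidence in favor of diffusion policies \cite{Chi23} and action chunking \cite{ZKLF23}.
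\item Zhang, Pfrommer, Pan, Matni and Simchowitz \cite{ZPPMS25} proved a general positive result for chunking: when the open loop is stable, executing long enough blocks of actions without observing the state prevents exponential compounding. Other explanations of chunking, such as non-Markov demonstrators, are examined in \cite{Laz26}, and \cite{PL26} reports that it is often crucial in experiments. Policies with quantized actions are analyzed in \cite{CX26}.
\item In robust control, static state feedback cannot simultaneously stabilize certain compact sets of linear systems, whereas dynamic feedback can \cite{SHW26}. That obstruction does not apply directly here, since the zero input stabilizes all our systems.
\end{itemize}

These works leave a basic question open. When the open loop is stable and the expert is Markov, is memory needed, or does a sufficiently expressive Markov policy always avoid exponential compounding? We answer it as follows.
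\begin{itemize}
\item[(1)] In the setting of \cite{SPJ25}, that is, for smooth time-invariant systems stable in open and closed loop, every Markov policy can be forced to amplify its error by $\exp(c\min\{H,\sqrt d\})$. No regularity of the policy is assumed. The amplification persists for chunks shorter than $(\log C-O(1))/\log(1/\rho)$, and disappears on the same systems for chunks longer than $(\log C+O(1))/\log(1/\rho)$. See Theorem \ref{th:inv} and Proposition \ref{prop:chunk}.
\item[(2)] For time-dependent systems, every Markov policy can be forced to amplify its error by $2^H$ in dimension $d=3$. See Theorem \ref{th:var}.
\item[(3)] For smooth time-invariant experts in fixed dimension, a non-smooth Markov policy has an amplification bounded uniformly in $H$, given a regression that is uniformly accurate along the expert's trajectories. Our bound is doubly exponential in $dm$. See Theorem \ref{th:upper}.
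\end{itemize}

The difficulty in (1) and (2) is that a Markov policy can use the state as a memory, by writing information into its own errors. Signalling of this kind is familiar from \cite{Wit68}. We bound the number of messages that the state can carry and treat each message by a volume estimate, in the spirit of data-rate theorems \cite{TM04}. As in \cite{SPJ25}, the first error comes from an embedded nonparametric regression problem. The policy in (3) extends their concentric stabilization from two scalar systems to general nonlinear ones. Running through a rich enough list of gains is a classical device of adaptive control \cite{Mar85}.

Section \ref{sec:prelim} fixes the model and recalls two Gaussian facts. Section \ref{sec:constr} describes the systems and the policies that we use. All error bounds are stated and proved in Section \ref{sec:analysis}.

\section{Stable systems and imitation policies}\label{sec:prelim}

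Vectors carry the Euclidean norm and matrices the operator norm. Given $C\ge1$ and $\rho\in(0,1)$, dynamics $(f_t)$ are called \emph{$(C,\rho)$-stable} if any two trajectories $(x_t,u_t)$ and $(x'_t,u'_t)$ satisfy
\begin{equation}\label{eq:stab}
|x_{t+1}-x'_{t+1}|\le C\rho^t|x_1-x'_1|+C\sum_{s=1}^t\rho^{t-s}|u_s-u'_s|,\qquad t\ge1 .
\end{equation}
This is the exponential incremental input-to-state stability used in \cite{SPJ25,ZPPMS25}. We shall refer to the following conditions.

\vspace{2mm}
\noindent{\bf (H1)} (i) The closed loop $(x,u)\mapsto f_t(x,\pi^*_t(x)+u)$ is $(C,\rho)$-stable.

\noindent (ii) The open loop $(x,u)\mapsto f_t(x,u)$ is $(C,\rho)$-stable.

\vspace{2mm}
\noindent{\bf (H2)} The maps $f$ and $\pi^*$ do not depend on $t$. For some $L\ge1$, the expert is $C^1$, and $D\pi^*$ is bounded by $L$ and $L$-Lipschitz. There is a point $x_\infty=f(x_\infty,\pi^*(x_\infty))$ with $|x_1-x_\infty|\le L$ a.s.

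\vspace{2mm}
Let $\Sc$ be a sample of $n$ independent expert trajectories, and let $\omega$ be a random seed independent of $(\Sc,x_1)$. A \emph{learner with chunk length $\ell$} observes the state at the times $\tau_j=1+j\ell$, $j\ge0$, and plays
\begin{equation}\label{eq:policy}
(u_{\tau_j},\dots,u_{\tau_{j+1}-1})=\Pi_j(x_{\tau_j},\Sc,\omega),
\end{equation}
where the $\Pi_j$ are arbitrary measurable maps. They may depend on $n$, on $H$ and on the family of systems under consideration. A \emph{Markov learner} is one with $\ell=1$. This covers every training algorithm that returns a possibly randomized and time-dependent Markov policy. The same seed may be reused at all times.

We write $x^*_t$ for the expert's trajectory from the same initial state $x_1$, and measure the error by
\[
\Ec_H:=\max_{1\le t\le H}|x_t-x^*_t| .
\]

Two standard facts will be needed. In both, $G$ is a $p\times q$ matrix with independent $\Nc(0,1/k)$ entries.

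\vspace{2mm}
\noindent{\bf Gaussian matrices (I)} \cite[Theorem II.13]{DS01}: For $s>0$, the largest singular value of $G$ exceeds $(\sqrt p+\sqrt q+s)/\sqrt k$ with probability at most $e^{-s^2/2}$. If $p\ge q$, the smallest one is below $(\sqrt p-\sqrt q-s)/\sqrt k$ with probability at most $e^{-s^2/2}$.

\vspace{2mm}
\noindent{\bf Gaussian matrices (II)}: Let $\Fc_0$ be independent of $G$. Let $b_1,b_2,\dots$ be orthonormal random vectors such that $b_j$ is measurable for $\Fc_{j-1}:=\Fc_0\vee\sigma(Gb_1,\dots,Gb_{j-1})$. Then $Gb_j$ has law $\Nc(0,I_p/k)$ and is independent of $\Fc_{j-1}$.

\vspace{2mm}
The second fact is the conditioning technique of \cite{Bol14}. Indeed, by induction and rotation invariance, given $\Fc_{j-1}$ the restriction of $G$ to $\{b_1,\dots,b_{j-1}\}^\perp$ has independent $\Nc(0,1/k)$ entries in any $\Fc_{j-1}$-measurable orthonormal basis.

\section{Hard systems and stabilizing policies}\label{sec:constr}

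\subsection{The stable example of \cite{SPJ25}}

The example of \cite{SPJ25} is built on two linear systems that the demonstrations cannot tell apart. A smooth policy has a single linearization, and if it fits the demonstrations it destabilizes one of the two. A non-smooth policy can instead use the right gain for each system on alternate shells around the origin. The state is then caught in the first suitable shell.

In our systems the expert copies a reference signal $y$. Each action error is amplified and then blurs the next observation of $y$, in a direction that the demonstrations do not reveal. The blurred observation causes a larger action error, and so on. In open loop nothing is observed, and this cycle is broken.

\subsection{New systems: the time-invariant family $\Pc_1$}\label{sec:P1}

Let $\Psi$ be the set of $C^\infty$ functions $\psi:\R\to\R$ supported in $[0,1]$ with $|\psi''|\le1$. They satisfy $\psi(0)=\psi(1)=0$ and $|\psi'|\le1$.

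Fix $g\ge16$, $\rho\in[1/2,1)$ and $k\ge1$. Let $\Gc$ be the set of matrices $G\in\R^{10k\times2k}$ whose first $k$ rows $G_1$ satisfy $|G_1|\le3$, and whose last $9k$ rows $G_2$ have all singular values in $[1,5]$. In particular $|G|\le6$.

States are $x=(a,z,\zeta)\in\R^k\times\R^{9k}\times\R$, and actions are $u=(u^1,u^2)\in\R^k\times\R$. Thus $d=10k+1$ and $m=k+1$. For $G\in\Gc$, the \emph{hidden coordinates} of $x$ are
\[
e=(v,w):=G_2^{\dagger}z\in\R^k\times\R^k,\qquad y:=a-G_1e\in\R^k,
\]
where $G_2^\dagger$ is the pseudo-inverse. Let $N$ be the shift $N(w^1,\dots,w^k)=(0,w^1,\dots,w^{k-1})$, and let $\iota=(1,0,\dots,0)\in\R^k$. The system indexed by $(\psi,G)\in\Psi\times\Gc$ is
\begin{equation}\label{eq:P1}
\left\{
\begin{aligned}
y_{t+1}&=\rho\,y_t,\qquad\qquad \zeta_{t+1}=0,\\
v_{t+1}&=g\,(u^1_t-y_t),\\
w_{t+1}&=\rho Nw_t+g\,\big(u^2_t-\psi(\zeta_t)\big)\,\iota,\\
x_{t+1}&=\big(y_{t+1}+G_1e_{t+1},\;G_2e_{t+1},\;\zeta_{t+1}\big),
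\end{aligned}
\right.
\qquad \pi^*(x)=\big(y,\psi(\zeta)\big).
\end{equation}
The initial state is $x_1=(y_1,0,\zeta_1)$, with $y_1$ uniform on the unit ball of $\R^k$ and $\zeta_1$ independent and uniform on $[0,1]$. We denote this family by $\Pc_1(g,\rho,k)$. It depends neither on $n$ nor on $H$.

The maps $f$ and $\pi^*$ are linear except for the term $\psi(\zeta)$. They are $C^\infty$, with second derivatives bounded by $6g$ and $1$. Condition {\bf (H2)} holds with $L=4$ and $x_\infty=0$.

To check {\bf (H1)}, denote by $\Delta$ the difference between two trajectories. We have $|\Delta e_1|\le|\Delta x_1|$ and $|\Delta y_1|\le4|\Delta x_1|$. Since $\rho\ge1/2$, it follows that
\begin{align*}
|\Delta y_{t+1}|&\le4\rho^t|\Delta x_1|,\qquad\quad |\Delta v_{t+1}|\le g|\Delta u_t|+8g\rho^t|\Delta x_1|,\\
|\Delta w_{t+1}|&\le(1+2g)\rho^t|\Delta x_1|+g\sum_{s\le t}\rho^{t-s}|\Delta u_s| .
\end{align*}
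As $|\Delta x_{t+1}|\le|\Delta y_{t+1}|+6|\Delta v_{t+1}|+6|\Delta w_{t+1}|$, the open loop is $(64g,\rho)$-stable. In closed loop the terms $y_t$ and $\psi(\zeta_t)$ cancel in the equations for $v$ and $w$, and the same bounds hold. So {\bf (H1)} holds with $C=64g$.

\subsection{Extension to time-dependent systems: the family $\Pc_2$}

Now $x=(a,z,\zeta)\in\R^3$ and $u=(u^1,u^2)\in\R^2$. Set $\lambda=2^{-32}$ and $g=2^{37}$; we have not optimized these values. A system of $\Pc_2$ is indexed by $\psi\in\Psi$ and by sequences $\beta_t\in[-1,1]$ and $\gamma_t\in[1,2]$. At time $t$ the hidden coordinates are $p=z/\gamma_t$ and $y=a-\beta_tp$. We put
\begin{equation}\label{eq:P2}
\left\{
\begin{aligned}
y_{t+1}&=\lambda y_t,\qquad\qquad\zeta_{t+1}=0,\\
p_{t+1}&=\tfrac12p_t+g\,|u_t-\pi^*_t(x_t)|,\\
x_{t+1}&=\big(y_{t+1}+\beta_{t+1}p_{t+1},\;\gamma_{t+1}p_{t+1},\;\zeta_{t+1}\big),
\end{aligned}
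\right.
\qquad\pi^*_t(x)=\big(y,\psi(\zeta)\big).
\end{equation}
The initial state is $(y_1,0,\zeta_1)$, with $y_1$ and $\zeta_1$ independent and uniform on $[0,1]$. The experts are smooth and the dynamics are Lipschitz.

For two trajectories, $|\Delta p_{t+1}|\le\frac12|\Delta p_t|+g\big(|\Delta u_t|+|\Delta y_t|+|\Delta\zeta_t|\big)$ and $|\Delta y_t|\le\sqrt2\lambda^{t-1}|\Delta x_1|$. In closed loop the first bound holds without its last two terms. Summing these bounds and using $|\Delta x_{t+1}|\le|\Delta y_{t+1}|+\sqrt5|\Delta p_{t+1}|$ gives {\bf (H1)} with constants $(20g,1/2)$.

\begin{Remark}\label{rem:data}
In both families the expert keeps $z^*_t=0$. The sample $\Sc$ is therefore a function of the triples $(y_1^i,\zeta_1^i,\psi(\zeta_1^i))$, $i\le n$, and carries no information on $G$ or on $(\beta_t,\gamma_t)$.

Moreover $\Ec_H\ge\max_{t\le H}|z_t|$, and the cost $\min\{1,|z|\}$ is known, $1$-Lipschitz, bounded and zero along the expert's trajectories. We shall bound $\max_t|z_t|$ from below. This bounds $\Ec_H$, and also the excess of expected cost studied in \cite{SPJ25}. \ep
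\end{Remark}

\subsection{Chunked and concentric policies}\label{sec:policies}

Let $\hat\psi$ be the piecewise linear interpolant of $\psi$ at the nodes $0,1,\zeta_1^1,\dots,\zeta_1^n$, extended by zero. For both families, the \emph{regression policy} is $x\mapsto(a,\hat\psi(\zeta))$. On $\Pc_1$, its chunked version is
\begin{equation}\label{eq:chunk}
u_{\tau_j+i}=\big(\rho^ia_{\tau_j},\;\hat\psi(\zeta_{\tau_j})\mathbf 1_{i=0}\big),\qquad 0\le i<\ell .
\end{equation}

The next policy applies to any system satisfying {\bf (H1)}(i) and {\bf (H2)}. Its inputs are a nonempty closed set $\Sigma\subset\R^d$, a Borel map $\hat\pi:\Sigma\to\R^m$ and a number $\eps>0$.
\begin{itemize}
\item[-] Set $\Lambda=8LC/(1-\rho)$, and let $t_0$ be the least positive integer with $CL\rho^{t_0-1}\le1/\Lambda$.
\item[-] Choose a $(2L/\Lambda)$-net $A_1,\dots,A_M$ of the ball of radius $L$ in $\R^{m\times d}$, contained in that ball. By the usual volume bound we may take $M\le(1+\Lambda)^{dm}$.
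\item[-] Set $R_i=\Lambda^{t_0+i}\eps$ for $0\le i\le M$. Let $q(x)$ be a Borel choice of nearest point to $x$ in $\Sigma$, and let $r(x)=|x-q(x)|$.
\end{itemize}
The \emph{concentric policy} is the deterministic, time-invariant Markov policy
\begin{equation}\label{eq:conc}
\pi(x)=\hat\pi(q(x))+\sum_{i=1}^M\mathbf 1_{R_{i-1}<r(x)\le R_i}\;A_i\,\big(x-q(x)\big).
\end{equation}

\section{Error analysis}\label{sec:analysis}

We first identify the regression error, against which the other errors are measured. In both families, let
\[
\delta:=u^2_1-\psi(\zeta_1)
\]
be the error in the last coordinate of the first action.

\begin{Lemma}\label{lem:reg}
(i) For every $\psi\in\Psi$, we have $\|\hat\psi(\zeta_1)-\psi(\zeta_1)\|_{L^2}\le2n^{-2}$.

(ii) There is an absolute constant $c_0\in(0,1/4]$ with the following property. Set $\eps_n:=c_0n^{-2}$. For each $n$ there is a law on $\Psi$ such that, when $\psi$ is drawn from it, every learner has $\P[|\delta|\ge\eps_n]\ge4/5$.
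\end{Lemma}

\noindent{\bf Proof.} (i) On a gap of length $h$ between nodes, the interpolation error is at most $h^2/8$. Each of the $n+1$ gaps has fifth moment $5!\,n!/(n+5)!$. The mean squared error is thus at most $\frac{120}{64}(n+1)!/(n+5)!\le2n^{-4}$.

(ii) We use the usual bump construction. Fix a smooth $\varphi$ supported in $(0,1)$, with $|\varphi''|\le1$ and $\varphi\ge c>0$ on $[1/20,19/20]$. Let $n'=20n$ and
\[
\psi(\zeta)=(n')^{-2}\sum_{i=0}^{n'-1}\eta_i\,\varphi(n'\zeta-i),
\]
with $\eta_i$ independent and uniform on $[-1,1]$. Put $\eps_n=c\,(n')^{-2}/20$.

The cell $[i/n',(i+1)/n')$ containing $\zeta_1$ also contains a sample point with probability at most $1/20$. The number $n'\zeta_1-i$ falls outside $[1/20,19/20]$ with probability $1/10$. If neither happens, condition on everything except $\eta_i$. Then $u^2_1$ is fixed, while $\psi(\zeta_1)$ is uniform on an interval of length at least $40\eps_n$. So $|\delta|<\eps_n$ has conditional probability at most $1/20$. \ep

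\vspace{2mm}
Along the expert's trajectory, the regression policy is exact at all times $t\ge2$. Hence $n^{-2}$ is the minimax rate for predicting the expert's actions on its own trajectories, for every horizon.

\subsection{Lower bound for time-invariant systems}

\begin{Theorem}\label{th:inv}\emph{(Markov and chunked policies on $\Pc_1$)}
There is an absolute constant $c_1>0$ such that the following holds. Let $g\ge16$, $\rho\in[1/2,1)$, and let $k,H,\ell$ be positive integers with
\[
K:=\frac{g\rho^{\ell-1}}8\ge2,\qquad \ell<\bar H:=\min\Big\{H,\Big\lfloor c_1\sqrt{k/\log g}\Big\rfloor\Big\}.
\]
Set
\[
J=\Big\lfloor\frac{\bar H-1}{\ell}\Big\rfloor,\qquad\alpha=\frac{\ell\log(1/\rho)}{\log(g/(8\rho))}\in(0,1).
\]
For every $n$ and every learner with chunk length $\ell$, there is a system in $\Pc_1(g,\rho,k)$ for which
\begin{equation}\label{eq:main}
\P\Big[\max_{t\le H}|z_t|\ge\min\Big\{K^J\eps_n,\;\frac{\eps_n^{\alpha}}{4K}\Big\}\Big]\ge\frac12 .
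\end{equation}
\end{Theorem}

\begin{Remark}
Take $\ell=1$ and $g=16$. For large $n$, every Markov learner has error at least $2^{\bar H-1}\eps_n$ with probability $1/2$ on some system. The constants in {\bf (H1)}--{\bf (H2)} do not depend on $k$ or $H$. The amplification is thus $\exp(c\min\{H,\sqrt d\})$, and it is exponential in $H$ as soon as $d$ is of order $H^2$.

For general $g$, the second term in \eqref{eq:main} is the smaller one once $H$ and $\sqrt k$ exceed a large multiple of $\log n$. The rate then drops from $n^{-2}$ to $n^{-2\alpha}$, and $\alpha$ can be made arbitrarily small. Remark \ref{rem:cap} shows that a second term of this form is unavoidable. \ep
\end{Remark}

The proof uses one estimate for a single blurred observation.

\begin{Lemma}\label{lem:blur}
Let $y$ be uniform on the ball of radius $R$ in $\R^k$, and let $\xi\sim\Nc(0,I_{10k}/k)$ be independent of $y$. For $0<r\le R/2$ and every Borel map $\phi:\R^{10k}\to\R^k$,
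\[
\P\big[\,|\phi((y,0)+r\xi)-y|\le r/8\,\big]\le2e^{-k/2}.
\]
\end{Lemma}

\noindent{\bf Proof.} Condition on the last $9k$ coordinates of $\xi$, and call $\xi'$ the first $k$. Then $\phi$ is a function of $a=y+r\xi'$. Chernoff's bound gives $\P[|\xi'|>2]\le(4e^{-3})^{k/2}\le e^{-k/2}$. Outside this event, $|a|\le2R$.

Let $V_k\le(2\pi e/k)^{k/2}$ be the volume of the unit ball. The density of $(y,a)$ is at most $(V_kR^k)^{-1}(k/(2\pi r^2))^{k/2}$. The set $\{|a|\le2R,\ |y-\phi(a)|\le r/8\}$ has volume $V_k^2(2R)^k(r/8)^k$. Its probability is therefore at most $(\sqrt e/4)^k\le e^{-k/2}$. \ep

\vspace{3mm}
\noindent{\bf Proof of Theorem \ref{th:inv}.} We write $\eps=\eps_n$. Only the times $t\le\bar H$ are used. We take $c_1\le1$, so that $\bar H\le\sqrt k$.

\vspace{1mm}
\noindent{\it Step 1: a random system.} Draw $\psi$ as in Lemma \ref{lem:reg}(ii). Draw $G$ with independent $\Nc(0,1/k)$ entries. By fact (I) with $s=\sqrt k/2$,
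\begin{equation}\label{eq:good}
\P[G\notin\Gc]\le3e^{-k/8}.
\end{equation}
Starting from $e_1=0$, the equations \eqref{eq:policy} and \eqref{eq:P1} define $(y_t,e_t,x_t,u_t)$ for every $G$. When $G\in\Gc$, this is the learner's trajectory in the system $(\psi,G)$, and $|z_t|\ge|e_t|$. By Remark \ref{rem:data}, $G$ is independent of $\Fc_0:=\sigma(\Sc,\omega,\psi,y_1,\zeta_1)$. Note that $\delta$ is $\Fc_0$-measurable.

Let $J^*\ge0$ be the largest integer with $K^{J^*}\eps\le\rho^{J^*\ell}/4$. We have $K\rho^{-\ell}=g/(8\rho)$ and $K=(g/(8\rho))^{1-\alpha}$. Maximality of $J^*$ therefore gives $K^{J^*+1}>(4\eps)^{\alpha-1}$, hence $K^{J^*}\eps\ge\eps^\alpha/(4K)$. Put
\[
J'=\min\{J,J^*\},\qquad\theta=K^{J'}\eps,\qquad r_j=|e_{\tau_j}| .
\]
Then $\theta$ is at least the minimum in \eqref{eq:main}, and
\begin{equation}\label{eq:theta}
\theta\le\rho^{J'\ell}/4 .
\end{equation}
It suffices to prove that, with probability at least $1/2$, we have both $G\in\Gc$ and $\max_{1\le j\le J}r_j\ge\theta$. Some fixed $(\psi,G)\in\Psi\times\Gc$ then satisfies \eqref{eq:main}.

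\vspace{1mm}
\noindent{\it Step 2: each observation contains new noise.} For $2\le t\le\bar H$, the coordinate $t-1$ of $w_t$ equals $g\rho^{t-2}\delta$. The same coordinate of $w_s$ is zero for all $s<t$. On the event $\{|\delta|\ge\eps\}$ we thus have $r_1\ge g\rho^{\ell-1}\eps\ge K\eps$, and
\begin{equation}\label{eq:floor}
\mathrm{dist}\big(e_{\tau_j},\,\mathrm{span}(e_{\tau_1},\dots,e_{\tau_{j-1}})\big)\ge\sigma:=\rho^{\bar H}\eps,\qquad1\le j\le J .
\end{equation}

Let $b_1,\dots,b_J$ be obtained from $e_{\tau_1},\dots,e_{\tau_J}$ by the Gram--Schmidt procedure, completed by a fixed measurable rule in case of linear dependence. Set $\xi_j=Gb_j$ and $\Fc_j=\Fc_0\vee\sigma(\xi_1,\dots,\xi_j)$. The actions before time $\tau_j$ depend on $G$ only through $Ge_{\tau_1},\dots,Ge_{\tau_{j-1}}$. By induction, $e_{\tau_j}$ and $b_j$ are $\Fc_{j-1}$-measurable. By fact (II), the $\xi_j$ are independent, have law $\Nc(0,I_{10k}/k)$, and are independent of $\Fc_0$.

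Fix $j\ge1$ and write $Y_j=y_{\tau_j}$, which is uniform on the ball of radius $\rho^{j\ell}$. At time $\tau_j$ the learner observes $\zeta=0$ and
\begin{equation}\label{eq:obs}
X_j:=(a_{\tau_j},z_{\tau_j})=(Y_j,0)+\sum_{i=1}^j\chi_i\xi_i,\qquad\chi_i:=\langle e_{\tau_j},b_i\rangle .
\end{equation}
The vector $\chi\in\R^j$ is $\Fc_{j-1}$-measurable and has norm $r_j$. By \eqref{eq:floor}, $\chi_j\ge\sigma$ on $\{|\delta|\ge\eps\}$.

For $j<J$, write the last action of this chunk as $u^1_{\tau_{j+1}-1}=\rho^{\ell-1}\phi_j(X_j)$, where the map $\phi_j$ depends only on $(\Sc,\omega)$. The equation for $v$ in \eqref{eq:P1} gives
\begin{equation}\label{eq:grow}
r_{j+1}\ge|v_{\tau_{j+1}}|=8K\,|\phi_j(X_j)-Y_j| .
\end{equation}
For $1\le j<J'$, define the events
\[
\Omega_j=\big\{|\delta|\ge\eps,\ K^j\eps\le r_j<\theta\big\}\in\Fc_{j-1},\qquad B_j=\Omega_j\cap\big\{|\phi_j(X_j)-Y_j|\le K^j\eps/8\big\}.
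\]
Suppose that $|\delta|\ge\eps$ and no $B_j$ occurs. Starting from $r_1\ge K\eps$, inequality \eqref{eq:grow} shows by induction that $r_j\ge K^j\eps$ up to the first index with $r_j\ge\theta$. This index is at most $\max\{1,J'\}\le J$. It remains to bound $\P[B_j]$.

\vspace{1mm}
\noindent{\it Step 3: rounding the coefficients.} Lemma \ref{lem:blur} does not apply to \eqref{eq:obs} directly, because $\chi$ depends on $Y_j$ and on the earlier $\xi_i$. We first replace $\chi$ by a vector with finitely many possible values.

Let $h=\sigma/k^2$. Round each coordinate of $\chi$ away from zero to a multiple of $h$, and call the result $\hat\chi$. Let $\hat X_j$ be given by \eqref{eq:obs} with $\hat\chi$ in place of $\chi$. On $\Omega_j$, conditionally on $\Fc_{j-1}$, the vectors $X_j$ and $\hat X_j$ have laws $\Nc(\mu,s^2I_{10k})$ and $\Nc(\hat\mu,\hat s^2I_{10k})$, where
\[
\frac{\sigma}{\sqrt k}\le s\le\hat s\le s+\frac h{\sqrt k},\qquad|\mu-\hat\mu|\le h\sum_{i<j}|\xi_i| .
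\]
By Pinsker's inequality, changing the mean costs at most $|\mu-\hat\mu|/(2s)$ in total variation. The density of $\Nc(\hat\mu,\hat s^2I)$ is at least $(s/\hat s)^{10k}$ times that of $\Nc(\hat\mu,s^2I)$. So changing the variance costs at most $1-(s/\hat s)^{10k}\le10kh/\sigma=10/k$.

Since $\E|\xi_i|\le\sqrt{10}$ and $j\le\sqrt k$, the change of mean costs at most $2/k$ in expectation. As $\phi_j$ and $Y_j$ are $\Fc_0$-measurable, we obtain
\begin{equation}\label{eq:tv}
\P[B_j]\le\frac{12}k+\P\big[\Omega_j\cap\{|\phi_j(\hat X_j)-Y_j|\le K^j\eps/8\}\big].
\end{equation}

\vspace{1mm}
\noindent{\it Step 4: union bound.} On $\Omega_j$, by \eqref{eq:theta},
\[
K^j\eps\le|\hat\chi|\le\theta+h\sqrt j\le2\theta\le\rho^{j\ell}/2 .
\]
Also $\theta/\sigma\le(2g)^{\bar H}$, so each coordinate of $\hat\chi$ takes at most $2\theta/h+3\le5k^2(2g)^{\bar H}$ values. Thus, on $\Omega_j$, the vector $\hat\chi$ lies in a deterministic set $\mathcal M_j\subset\{\chi':K^j\eps\le|\chi'|\le\rho^{j\ell}/2\}$ with
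\[
\log\#\mathcal M_j\le\bar H\log(5k^2)+\bar H^2\log(2g)\le(3c_1+2c_1^2)\,k\le k/4
\]
for $c_1$ small enough. Here we used $\bar H^2\log g\le c_1^2k$ and $\log(5k^2)\le3\sqrt k$.

For a fixed $\chi'\in\mathcal M_j$, the vector $\sum_i\chi'_i\xi_i$ has law $\Nc(0,|\chi'|^2I_{10k}/k)$ and is independent of $\Fc_0$. Moreover, $Y_j$ is independent of $(\Sc,\omega)$. We can therefore apply Lemma \ref{lem:blur} conditionally on $(\Sc,\omega)$, with $r=|\chi'|$ and $R=\rho^{j\ell}$. Summing over $\mathcal M_j$ in \eqref{eq:tv} yields
\[
\P[B_j]\le\frac{12}k+2e^{-k/4}.
\]
Combining this with Lemma \ref{lem:reg}(ii), \eqref{eq:good} and Step 2, we get
\[
\P\Big[G\in\Gc,\ \max_{1\le j\le J}r_j\ge\theta\Big]\ge\frac45-\bar H\Big(\frac{12}k+2e^{-k/4}\Big)-3e^{-k/8}.
\]
Since $2\le\bar H\le c_1\sqrt k$, the right-hand side is at least $1/2$ when $c_1$ is small enough. \ep

\subsection{Lower bound in dimension three}

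In $\Pc_2$ the blur is renewed at every step, so the state can carry information only through its order of magnitude. The next proof shows that this channel is too narrow.

\begin{Theorem}\label{th:var}\emph{(Markov policies on $\Pc_2$)}
Let $H\ge3$, and let $n$ be such that $\eps_n\le2^{-33H}$. For every Markov learner there is a system in $\Pc_2$ for which
\[
\P\Big[\max_{t\le H}|z_t|\ge2^H\eps_n\Big]\ge\frac12 .
\]
\end{Theorem}

\begin{Remark}
On $\Pc_2$, a policy that remembers its first observation can play $u_t=(\lambda^{t-1}a_1,\hat\psi(\zeta_1)\mathbf 1_{t=1})$. Then $p_t=2^{2-t}g|\delta|$ for $t\ge2$. By Lemma \ref{lem:reg}(i), $\|\Ec_H\|_{L^2}\le5gn^{-2}$ for every $H$. \ep
\end{Remark}

\noindent{\bf Proof of Theorem \ref{th:var}.} Write $\eps=\eps_n$, $T=H-2$ and $\kappa=2^{-30}$. Draw $\psi$ as in Lemma \ref{lem:reg}(ii), and draw all the $\beta_t$ and $\gamma_t$ independently and uniformly. Let
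\[
\Fc_t=\sigma\big(\Sc,\omega,\psi,\zeta_1,y_1,(\beta_s,\gamma_s)_{s\le t}\big).
\]
Then $p_t$ is nonnegative and $\Fc_{t-1}$-measurable, and $(\beta_t,\gamma_t)$ is independent of $\Fc_{t-1}$. Since $|z_t|\ge p_t$, it suffices to show that $\max_{t\le H}p_t\ge2^H\eps$ with probability at least $1/2$. We condition on $(\Sc,\omega)$ in Steps 2 and 3; this leaves $Y:=y_1$ uniform on $[0,1]$.

\vspace{1mm}
\noindent{\it Step 1: scales.} On $\{|\delta|\ge\eps\}$ we have $p_2\ge g\eps$. For $2\le t\le H-1$, put $s_t=p_t/\lambda^{t-1}$, and let $\sigma_t$ be the power of two with $\sigma_t\le s_t<2\sigma_t$. Since $s_{t+1}\ge s_t/(2\lambda)$,
\begin{equation}\label{eq:sep}
\sigma_t\le\kappa\,\sigma_{t+1}.
\end{equation}
The action at time $t$ can be written $u^1_t=\lambda^{t-1}\phi_t(Y+\beta_ts_t,\gamma_ts_t)$, with $\phi_t$ depending only on $(\Sc,\omega)$. Call $t$ \emph{accurate} if
\[
|\phi_t(Y+\beta_ts_t,\gamma_ts_t)-Y|\le\kappa\sigma_t .
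\]
We always have $p_{t+1}\ge p_t/2$. If $t$ is not accurate, then $p_{t+1}\ge g\kappa p_t/2=64p_t$. Hence, if fewer than $T/2$ of the $T$ times are accurate, $p_H\ge32^{T/2}g\eps\ge2^H\eps$.

It remains to bound the probability of the event $B$ that $|\delta|\ge\eps$, that $\max_{t\le H}p_t<2^H\eps$, and that at least $T/2$ times are accurate. On $B$, all the $s_t$ lie in $[\eps/\lambda,\,2^H\eps/\lambda^{H-2}]\subset(0,1]$. The endpoints of this interval have ratio at most $2^{33T}$. So the increasing sequence $(\sigma_t)$ takes its values in a fixed set of at most $35T$ powers of two, none larger than $1$. There are at most $\binom{35T}{T}\le(35e)^T$ such sequences.

Fix one of them, $(\bar\sigma_t)$, satisfying \eqref{eq:sep}. Fix also a set $I$ of $\lceil T/2\rceil$ times. Let $B'$ be the event that $\sigma_t=\bar\sigma_t$ for all $t$ and that all $t\in I$ are accurate.

\vspace{1mm}
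\noindent{\it Step 2: one time step.} Given $\Fc_{t-1}$, the pair $(Y+\beta_ts_t,\gamma_ts_t)$ is uniform on $[Y-s_t,Y+s_t]\times[s_t,2s_t]$. On $\{\sigma_t=\bar\sigma_t\}$, the conditional probability that $t$ is accurate is therefore at most $h_t(Y)$, where
\[
h_t(y):=\frac1{2\bar\sigma_t^2}\,\mathrm{Leb}\Big\{(a,z):\ |a-y|\le2\bar\sigma_t,\ \ \bar\sigma_t\le z\le4\bar\sigma_t,\ \ |\phi_t(a,z)-y|\le\kappa\bar\sigma_t\Big\}.
\]
Conditioning successively on $\Fc_{H-2},\dots,\Fc_1$, we obtain
\begin{equation}\label{eq:prod}
\P[B']\le\int_0^1\prod_{t\in I}h_t(y)\,dy .
\end{equation}

Define $\bar h_t$ like $h_t$, but with the constraints $|a-y|\le3\bar\sigma_t$ and $|\phi_t(a,z)-y|\le2\kappa\bar\sigma_t$. Then $h_t(y)\le\bar h_t(y')$ whenever $|y-y'|\le\kappa\bar\sigma_t$. Let $Q$ be a dyadic interval of length $\bar\sigma_t$, and split it into dyadic intervals $Q'$ of length $\kappa\bar\sigma_t$. By Fubini's theorem, integrating first in $y$,
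\begin{equation}\label{eq:porous}
\sum_{Q'\subset Q}|Q'|\sup_{Q'}h_t\le\int_Q\bar h_t(y)\,dy\le\frac{7\bar\sigma_t\cdot3\bar\sigma_t\cdot4\kappa\bar\sigma_t}{2\bar\sigma_t^2}=42\kappa\,|Q| .
\end{equation}

\vspace{1mm}
\noindent{\it Step 3: induction on the scales.} List $I$ as $t_1<t_2<\cdots$. We claim that the average of $h_{t_1}\cdots h_{t_i}$ over any dyadic interval $Q$ of length $\bar\sigma_{t_i}$ is at most $(42\kappa)^i$. For $i=1$ this follows from \eqref{eq:porous}.

For $i>1$, split $Q$ as above and bound $h_{t_i}$ by its supremum on each $Q'$. By \eqref{eq:sep}, each $Q'$ is a union of dyadic intervals of length $\bar\sigma_{t_{i-1}}$. So the remaining product has average at most $(42\kappa)^{i-1}$ on $Q'$, and \eqref{eq:porous} proves the claim.

Since all $\bar\sigma_t\le1$, the claim and \eqref{eq:prod} give $\P[B']\le(42\kappa)^{T/2}$. Summing over the sequences $(\bar\sigma_t)$ and over the at most $2^T$ sets $I$,
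\[
\P[B]\le\big(70e\sqrt{42\kappa}\big)^T\le\frac1{20}.
\]
Hence $\max_{t\le H}p_t\ge2^H\eps$ with probability at least $4/5-1/20$ under the random choice of the system. The bound $1/2$ therefore holds for some fixed system. \ep

\subsection{Upper bounds}

We first show that the restriction on the chunk length in Theorem \ref{th:inv} is sharp, up to the value of the constant compared with $g\rho^{\ell-1}$.

\begin{Proposition}\label{prop:chunk}\emph{(Long chunks on $\Pc_1$)}
If $g\rho^{\ell-1}\le1/6$, the policy \eqref{eq:chunk} satisfies $\|\Ec_H\|_{L^2}\le84g^2n^{-2}$ on every system of $\Pc_1(g,\rho,k)$, for all $k$ and $H$.
\end{Proposition}

\noindent{\bf Proof.} Since $\hat\psi(0)=\psi(0)$, only the first action feeds $w$, and $|w_t|\le g|\delta|$. For $0\le i<\ell$ we have $v_{\tau_j+i+1}=g\rho^iG_1e_{\tau_j}$. Hence $|e_{\tau_{j+1}}|\le\frac12|e_{\tau_j}|+g|\delta|$, which gives $|e_{\tau_j}|\le2g|\delta|$ for all $j$. It follows that $|e_t|\le7g^2|\delta|$ for all $t$. Finally $|x_t-x^*_t|=|Ge_t|\le42g^2|\delta|$, and we conclude by Lemma \ref{lem:reg}(i). \ep

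\begin{Remark}\label{rem:cap}
Theorem \ref{th:inv} applies when $g\rho^{\ell-1}\ge16$, and Proposition \ref{prop:chunk} when $g\rho^{\ell-1}\le1/6$. Since $C=64g$, the critical chunk length on $\Pc_1$ is
\[
\frac{\log C+O(1)}{\log(1/\rho)} .
\]

For $\ell=1$, the exponent $\alpha$ is also nearly sharp. Play the regression policy before a time $t_1\ge2$, and the zero action from then on. Up to time $t_1$ we have $|e_{t+1}|\le3g|e_t|+g|\delta|$, hence $|e_t|\le(4g)^{t_1}|\delta|$. After time $t_1$ we have $|e_t|\le g\rho^{t_1-1}+g|\delta|$. Choosing $(4g/\rho)^{t_1}$ of order $n^2$ gives a Markov learner with $\|\Ec_H\|_{L^2}=O(n^{-2\alpha'})$, uniformly in $k$ and $H$, where $\alpha'=\log(1/\rho)/\log(4g/\rho)$. The ratio $\alpha'/\alpha$ tends to $1$ as $g\to\infty$. \ep
\end{Remark}

Our last result shows that the dimension must grow in Theorem \ref{th:inv}, and that Theorem \ref{th:var} has no counterpart under {\bf (H2)}. It does not require open-loop stability.

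\begin{Theorem}\label{th:upper}\emph{(Markov policies in fixed dimension)}
Assume {\bf (H1)}(i) and {\bf (H2)}, and suppose that $|\hat\pi-\pi^*|\le\eps$ on $\Sigma$. For every $H$, and every initial state such that $\mathrm{dist}(x^*_t,\Sigma)\le\eps$ for all $t\le H$, the concentric policy \eqref{eq:conc} satisfies
\begin{equation}\label{eq:upper}
\min\{1,\Ec_H\}\le2\Lambda^{t_0+M+1}\,\eps .
\end{equation}
Here $M\le(1+\Lambda)^{dm}$, and $\Lambda$ and $t_0$ depend only on $(C,\rho,L)$.
\end{Theorem}

\begin{Remark}
The hypothesis concerns only the values of $\pi^*$ on $\Sigma$, which may have empty interior. For example, fix $A\geq1$. On $\Pc_1$, let $\Sigma$ consist of the points $(a,0,\zeta)$ such that $\zeta$ is zero or lies in a closed gap of length at most $A/n$ between nodes, and let $\hat\pi$ be the regression policy. The hypothesis holds with $\eps=A^2/(8n^2)$. The gap containing $\zeta_1$ has mean length $2/(n+2)$, so the expert's trajectory stays in $\Sigma$ with probability at least $1-2/A$. For fixed $k$, a Markov learner therefore attains the rate $n^{-2}$ in probability, uniformly in $H$.

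Theorems \ref{th:inv} and \ref{th:upper} do not determine how fast the amplification grows with the dimension once the horizon is long. The lower bound is $\exp(c\sqrt d)$, and the upper bound is doubly exponential in $dm$. \ep
\end{Remark}

\noindent{\bf Proof of Theorem \ref{th:upper}.} We may assume that $R_M\le1/(2\Lambda)$, since otherwise \eqref{eq:upper} is trivial. For $t\le H$, set
\[
D_t=\eps+\max_{s\le t}|x_s-x^*_s|,\qquad b_t=|\pi(x_t)-\pi^*(x_t)| .
\]
The assumption on the expert's trajectory gives $r(x_t)\le D_t$. Closed-loop stability gives
\begin{equation}\label{eq:D}
D_{t+1}\le\eps+\frac{C}{1-\rho}\max_{s\le t}b_s=\eps+\frac\Lambda{8L}\max_{s\le t}b_s .
\end{equation}

\vspace{1mm}
\noindent{\it Step 1: the first times.} The expert is $L$-Lipschitz and $|A_i|\le L$ for all $i$. Hence
\begin{equation}\label{eq:crude}
b_t\le\eps+2Lr(x_t).
\end{equation}
So $b_t\le3LD_t$, and \eqref{eq:D} gives $D_{t+1}\le\Lambda D_t$. As $D_1=\eps$, we have $D_t\le R_0$ for $t\le t_0$.

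\vspace{1mm}
\noindent{\it Step 2: the shell with the right gain.} Choose $i$ with $|A_i-D\pi^*(x_\infty)|\le2L/\Lambda$. We claim that
\begin{equation}\label{eq:claim}
D_t\le R_i\quad\Longrightarrow\quad b_t\le5LR_{i-1}.
\end{equation}
If $r(x_t)\le R_{i-1}$, this follows from \eqref{eq:crude}. By Step 1, this case includes all $t\le t_0$.

Otherwise $t>t_0$ and $R_{i-1}<r(x_t)\le R_i$, so the policy uses the gain $A_i$. Stability and the choice of $t_0$ give $|x^*_t-x_\infty|\le CL\rho^{t-1}\le1/\Lambda$. The segment from $q(x_t)$ to $x_t$ thus lies within distance $1/\Lambda+2R_i\le2/\Lambda$ of $x_\infty$. On this segment, $|D\pi^*-A_i|\le4L/\Lambda$. Therefore
\[
b_t\le\eps+\frac{4L}\Lambda R_i=\eps+4LR_{i-1},
\]
which proves \eqref{eq:claim}.

\vspace{1mm}
\noindent{\it Step 3: conclusion.} Suppose that $D_t\le R_i$, which holds for $t=1$. Since $D$ is nondecreasing, \eqref{eq:claim} applies at all times $s\le t$. Then \eqref{eq:D} gives
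\[
D_{t+1}\le\eps+\tfrac58R_i\le R_i,
\]
because $\eps\le R_i/\Lambda\le R_i/8$. By induction, $\Ec_H\le R_i\le R_M=\Lambda^{t_0+M}\eps$. \ep

\end{document}
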